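\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Bb}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Ss}{\mathcal S}
\newcommand{\pw}{\mathrm{PW}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Schatten class Toeplitz operators]{An elementary proof of the Schatten class criterion for Toeplitz operators on the Paley--Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of R.~Bessonov's description of Schatten class Toeplitz operators on the Paley--Wiener space. One finite-dimensional argument covers all $0<p<\infty$ and uses no theory of Hankel operators or Besov spaces. An example shows that the intervals defining the discrete oscillation norm have to overlap.
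\end{abstract}

\maketitle

\section{Introduction}
For $a>0$, let $\pw_a$ consist of the functions in $L^2(\R)$ whose Fourier transforms vanish outside $[-a,a]$. Every $\phi\in L^\infty(\R)$ generates a Toeplitz operator $T_\phi$ on $\pw_a$ by the rule
$$
(T_\phi g_1,g_2)=\int_\R \phi\, g_1\overline{g_2}\,dx,\qquad g_1,g_2\in\pw_a .
$$
Its standard symbol $\phi_{st}$ is obtained by cutting the Fourier transform of $\phi$ down to $(-2a,2a)$. On bounded functions this multiplier needs the same regularization as the Hilbert transform:
\begin{equation}\label{st}
\phi_{st}(z)=\frac1\pi\int_\R\phi(t)\sin\bigl(2a(t-z)\bigr)\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)dt .
\end{equation}
Another regularization would add a linear combination of $e^{\pm2iaz}$. This plays no role below, since it changes $e^{2iax}\phi_{st}$ by a constant on the lattice $\Z_{4a}$, where $\Z_a=\frac{2\pi}a\Z$.

\medskip

Membership of $T_\phi$ in the Schatten class $\Ss^p$ can be read from the values of $\phi_{st}$ on this lattice. Let $\Pol_d$ be the space of polynomials of degree at most $d$. For a finite set $E\subset\R$ with $|E|$ elements, put
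$$
\|f\|_{r,E}=\Bigl(\frac1{|E|}\sum_{x\in E}|f(x)|^r\Bigr)^{1/r},\qquad
\osc_d(f,E)=\min_{P\in\Pol_d}\|f-P\|_{1,E}.
$$
Let $\I_a$ be the family of intervals $\frac{2\pi}a[k2^j,(k+1)2^j]$ with $j,k\in\Z$, $j\ge0$, and let $3I$ be the concentric triple of $I$. The discrete oscillation Besov space $\Bb_p(a,\osc)$ consists of the functions on $\Z_a$ for which
\begin{equation}\label{besov}
\|f\|_{\Bb_p(a,\osc)}^p=\sum_{I\in\I_a}\osc_{[1/p]}(f,3I\cap\Z_a)^p<\infty .
\end{equation}

Our aim is a simple proof of the following result.

\begin{Thm}\label{t1}
Let $a>0$, $0<p<\infty$, and $\phi\in L^\infty(\R)$. The operator $T_\phi$ lies in $\Ss^p(\pw_a)$ if and only if $e^{2iax}\phi_{st}\in\Bb_p(4a,\osc)$. The quasi-norms $\|T_\phi\|_{\Ss^p}$ and $\|e^{2iax}\phi_{st}\|_{\Bb_p(4a,\osc)}$ are equivalent, with constants that depend only on $p$.
\end{Thm}

This is the main theorem of R.~Bessonov \cite{Bes}, with one necessary correction. In \cite{Bes} the sum \eqref{besov} is written with $I$ in place of $3I$. That sum is dominated by ours, so the ``only if'' part in that form follows from Theorem~\ref{t1}. The ``if'' part in that form is false for every $p$, see Proposition~\ref{p3}. The identification of oscillation norms with classical Besov norms used in \cite{Bes} also requires overlapping intervals, so we take \eqref{besov} to be the intended definition. Any other dilation factor greater than one gives an equivalent quasi-norm.

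\medskip

Schatten class Toeplitz operators on $\pw_a$ were first described, in Littlewood--Paley terms, by R.~Rochberg \cite{Roch87} for $p\ge1$ and by V.~Peller \cite{Pel88} for all $p>0$. For $p>1$, the proof of Theorem~\ref{t1} in \cite{Bes} combines Rochberg's description with a sampling theorem of R.~Torres \cite{Tor}. For $p\le1$, it uses Peller's splitting of the symbol, the Plancherel--P\'olya theorem, an extension theorem for Besov sequences, and the atomic decomposition \cite{Roch85} of Hankel operators of class $\Ss^p$. The last of these rests on the theorem of V.~Peller \cite{Pel83} and S.~Semmes \cite{Sem}.

\medskip

We use none of these results. For $f\colon\Z\to\C$, consider the matrices
$$
H(x,y)=\frac1{x-y},\qquad K_f(x,y)=\frac{f(x)-f(y)}{x-y}\qquad(x-y\text{ odd}),
$$
with zero entries when $x-y$ is even. Thus $K_f=fH-Hf$. A direct computation reduces Theorem~\ref{t1} to the next statement. It is a form of Theorem~$2'$ in \cite{Bes}, which is deduced there from Theorem~\ref{t1}.

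\begin{Thm}\label{t2}
Let $0<p<\infty$, and let $f\colon\Z\to\C$ satisfy $f(x)=o(|x|)$ at infinity. Then $K_f\in\Ss^p(\ell^2(\Z))$ if and only if $f\in\Bb_p(2\pi,\osc)$. The two quasi-norms are equivalent, with constants that depend only on $p$.
\end{Thm}

Both directions come from one estimate for the action of $K_f$ on functions with vanishing moments (Lemma~\ref{l3}). Applied to an orthonormal basis, it gives the upper bound. For the lower bound, the Christoffel--Darboux formula dominates each oscillation by a matrix coefficient of $K_f$ (Lemma~\ref{l4}). H\"older's inequality then bounds these coefficients by a geometric mean of $\|K_f\|_{\Ss^p}$ and the quantity already estimated (Lemma~\ref{l5}). We believe that these last two steps are new in this context.

\medskip

The other ingredients are known, and we prove them in the form we need. The link between $T_\phi$ and discrete commutators is due to R.~Rochberg \cite{Roch87}, see also \cite{Bes}. Lemma~\ref{l1} consists of inequalities of John--Nirenberg and Marchaud type, cf.\ \cite{Dor}. Lemma~\ref{l2} is a version of the estimate of R.~Rochberg and S.~Semmes \cite{RS} for nearly weakly orthonormal sequences. Their method, which treats commutators for $p>1$ (see also \cite{Hyt}), is the closest to ours. The basis in Section~\ref{s3} is that of B.~Alpert \cite{Alp}. Using the upper bound to absorb a term in the lower bound is a familiar device for $p<1$, cf.\ \cite{Sem}. For Paley--Wiener spaces in several variables, see \cite{BP}.

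\section{Oscillations on a finite interval}\label{s2}
This section fixes the notation and proves two auxiliary lemmas. Throughout,
$$
n=[1/p],\qquad m=2n+2,\qquad \nu=\min(p,1),
$$
and $X\lesssim Y$ means $X\le cY$ with $c$ depending only on $p$ (and on the exponent $r$, where one is present). We write $\|\cdot\|_r$ for the usual $\ell^r$ quasi-norm. The following textbook facts will be used, see \cite{McC,Sim}.
\begin{itemize}
\item The functional $\|\cdot\|_{\Ss^p}^\nu$ is subadditive, and $\|AB\|_{\Ss^2}\le\|A\|_{\Ss^r}\|B\|_{\Ss^t}$ when $\frac1r+\frac1t=\frac12$.
\item For $r\le2$, a matrix $V$ with columns $v_i$ satisfies $\|V\|_{\Ss^r}^r\le\sum_i\|v_i\|_2^r$.
\item The $\Ss^p$ quasi-norm of an infinite matrix is the supremum of those of its finite sections.
\end{itemize}
We also use M.~Riesz's theorem \cite{Rie} that the matrix $(\frac1{x-y})_{x\ne y}$ is bounded on $\ell^r(\Z)$ for $1<r<\infty$. It implies the same for $H$ and, uniformly, for the sections of $H$.

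\medskip

Let $N_0$ be the least power of two with $N_0\ge2m+4$. In Sections~\ref{s2}--\ref{s4} we fix $Q=[-2^N,2^N)\cap\Z$ with $2^N\ge N_0$ and a function $f\colon Q\to\C$. The symbols $H$ and $K_f$ there denote the sections acting on $\ell^2(Q)$. No constant will depend on $Q$.

Let $\D$ consist of $Q$ and the intervals obtained from it by repeated bisection, down to size $N_0$. For $I\in\D$, let $I^*\subset Q$ be the union of $I$ and its neighbours in $\D$ of the same size. Let $I^{(k)}$ be the interval in $\D$ of size $2^k|I|$ containing $I$, if there is one. Choose a best approximation $P_I\in\Pol_n$ to $f$ in the norm $\|\cdot\|_{1,I^*}$, and define sequences on $\D$ by
$$
\beta_d(I)=\osc_d(f,I^*),\qquad \alpha(I)=\|f-P_I\|_{8,I^*}.
$$

If $E\subset\Z$ is an arithmetic progression with difference $1$ or $2$ and at least $m+2$ terms, and $P\in\Pol_d$ with $d\le m+1$, then
\begin{equation}\label{poly}
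|P^{(j)}(t)|\lesssim|E|^{-j}\Bigl(1+\frac{\dist(t,E)}{|E|}\Bigr)^{d}\,\|P\|_{1,E},\qquad t\in\R,\quad j\ge0 .
\end{equation}
Indeed, rescale the convex hull of $E$ to $[0,1]$. The norms $\|\cdot\|_{1,E}$ on the finite-dimensional space $\Pol_{m+1}$ tend to the norm of $L^1[0,1]$ as $|E|\to\infty$, so they are uniformly equivalent.

For a nonnegative sequence $\lambda$ on $\D$ and $k\ge0$, put
$$
A_k\lambda(I)=\Bigl(2^{-k}\sum_{J\in\D,\ J\subset I^*,\ |J|=2^{-k}|I|}\lambda(J)^8\Bigr)^{1/8}.
$$
The sum has at most $3\cdot2^k$ terms, and each $J$ occurs for at most three $I$. Subadditivity of $x^{r/8}$ for $r\le8$, and H\"older's inequality for $r>8$, give
\begin{equation}\label{avg}
\|A_k\lambda\|_r\lesssim2^{-k/\max(r,8)}\|\lambda\|_r,\qquad 0<r<\infty .
\end{equation}

\begin{Lem}\label{l1}
We have $\|\alpha\|_p\lesssim\|\beta_n\|_p\lesssim\|\beta_m\|_p+\beta_0(Q)$.
\end{Lem}
\begin{proof}
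Let $x\in I^*$, and let $J_0\supset\dots\supset J_l$ be the intervals in $\D$ that contain $x$ and have sizes $|I|,|I|/2,\dots,N_0$. Put $J_{-1}=I$. Both $P_{J_{k-1}}$ and $P_{J_k}$ approximate $f$ on $J_k\subset J_{k-1}^*$, so \eqref{poly} gives
$$
|P_{J_{k-1}}(x)-P_{J_k}(x)|\lesssim\beta_n(J_{k-1})+\beta_n(J_k).
$$
Also $|f(x)-P_{J_l}(x)|\le3N_0\beta_n(J_l)$. Hence $|f(x)-P_I(x)|\lesssim\sum_{k=-1}^l\beta_n(J_k)$. By Minkowski's inequality $\alpha\lesssim\sum_{k\ge0}A_k\beta_n$, and \eqref{avg} proves the first estimate.

Now let $R_J\in\Pol_m$ be a best approximation to $f$ on $J^*$, and let $c$ be a best constant approximation on $Q$. Put $D_Q=R_Q-c$ and $D_J=R_J-R_{J^{(1)}}$ for $J\ne Q$. The numbers $\gamma(J)=\|D_J\|_{1,J^*}$ satisfy $\gamma(Q)\le2\beta_0(Q)$ and $\gamma(J)\lesssim\beta_m(J^{(1)})$ for $J\neq Q$. We have $R_I=c+\sum_kD_{I^{(k)}}$. Replace each summand by its Taylor polynomial of degree $n$ at a point of $I$. By \eqref{poly},
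$$
\beta_n(I)\lesssim\beta_m(I)+\sum_k2^{-k(n+1)}\gamma(I^{(k)}).
$$
The sequence $I\mapsto\gamma(I^{(k)})$ has $\ell^p$ quasi-norm at most $2^{k/p}\|\gamma\|_p$. Since $n+1>1/p$, the second estimate follows.
\end{proof}

We write $[v_I]$ for the matrix with columns $v_I\in\ell^2(Q)$, $I\in\D$.

\begin{Lem}\label{l2}
Let $0<r<\infty$, let each $v_I$ be supported on $I^*$, and put $\lambda(I)=|I|^{1/4}\|v_I\|_4$. Then $\|v_I\|_2\lesssim\lambda(I)$ and $\|[v_I]\|_{\Ss^r}\lesssim\|\lambda\|_r$.
\end{Lem}
\begin{proof}
The first claim is H\"older's inequality, and it implies the second for $r\le2$. Let $r>2$. Cutting each $v_I$ into three pieces and relabelling the columns, we may assume that $v_I$ is supported on $I$. Then $V=[v_I]$ satisfies $V^*V=G_0+\sum_{k\ge1}(G_k+G_k^*)$, where $G_k(J,I)=(v_I,v_J)$ if $J^{(k)}=I$ and $G_k(J,I)=0$ otherwise. The columns of $G_k$ have disjoint supports, so its singular values are the norms of its columns. Since $|(v_I,v_J)|\le\lambda(J)|J|^{1/4}\|\chi_Jv_I\|_4$, the Cauchy--Schwarz inequality bounds the norm of column $I$ by
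$$
\lambda(I)\Bigl(2^{-k}\sum_{J^{(k)}=I}\lambda(J)^4\Bigr)^{1/4}\le\lambda(I)\,A_k\lambda(I).
$$
By \eqref{avg},
$$
\|V\|_{\Ss^r}^2=\|V^*V\|_{\Ss^{r/2}}\le2\sum_{k\ge0}\|\lambda\|_r\|A_k\lambda\|_r\lesssim\|\lambda\|_r^2 .\qedhere
$$
\end{proof}

\section{Upper estimate for finite commutators}\label{s3}
Here we prove the following bound.

\begin{Prop}\label{p1}
We have $\|K_{f-P_Q}\|_{\Ss^p}\lesssim\|\beta_n\|_p$.
\end{Prop}

Call $h$ a \emph{$d$-atom on $I\in\D$} if it is supported either on the even or on the odd points of $I^*$, and
$$
|h|\le|I|^{-1/2},\qquad \sum_yh(y)y^j=0\quad\text{for }0\le j<d.
$$
For $P\in\Pol_n$, the quotient $\frac{P(x)-P(y)}{x-y}$ is a polynomial in $y$ of degree less than $m$. Therefore
\begin{equation}\label{kill}
K_Ph=0\quad\text{for every $P\in\Pol_n$ and every $m$-atom $h$.}
\end{equation}

\begin{Lem}\label{l3}
If $h_I$ is an $m$-atom on $I$ for each $I\in\D$, then
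$$
\|[K_fh_I]\|_{\Ss^p}\lesssim\|\beta_n\|_p,\qquad\Bigl(\sum_{I\in\D}\|K_fh_I\|_2^p\Bigr)^{1/p}\lesssim\|\beta_n\|_p .
$$
\end{Lem}
\begin{proof}
For a family $(v_I)$, let $\mathcal N(v_I)$ denote either $\|[v_I]\|_{\Ss^p}$ or $(\sum_I\|v_I\|_2^p)^{1/p}$. In both cases $\mathcal N^\nu$ is subadditive, $\mathcal N(Hv_I)\lesssim\mathcal N(v_I)$, and $\mathcal N(v_I)\lesssim\|\lambda\|_p$ in the situation of Lemma~\ref{l2}.

Put $g_I=f-P_I$. Partition $Q$ into the sets $S_0=I^*$ and $S_k=(I^{(k)})^*\setminus(I^{(k-1)})^*$, $k\ge1$. By \eqref{kill},
$$
K_fh_I=\sum_kw_{I,k}-H(g_Ih_I),\qquad w_{I,k}=\chi_{S_k}\,g_I\,Hh_I .
$$
Since $|I|^{1/4}\|g_Ih_I\|_4\lesssim\alpha(I)$, we have $\mathcal N(H(g_Ih_I))\lesssim\|\alpha\|_p$.

To estimate $w_{I,k}$, write $J=I^{(k)}$. By the choice of $P_I$,
$$
\|P_I-P_J\|_{1,I^*}\le2\|f-P_J\|_{1,I^*}\lesssim2^k\alpha(J),
$$
so \eqref{poly} gives $\|g_I\|_{8,J^*}\lesssim2^{k(n+1)}\alpha(J)$. Next,
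$$
\|\chi_{S_k}Hh_I\|_{8,J^*}\lesssim2^{-k(m+1)}|I|^{-1/2}.
$$
For $k\le1$ this is the boundedness of $H$ on $\ell^8$. For $k\ge2$ and $x\in S_k$ we have $\dist(x,I^*)\ge2^{k-2}|I|$, and the bound holds pointwise: subtract from $y\mapsto\frac1{x-y}$ its Taylor polynomial of degree $m-1$ at a point of $I$, and use the vanishing moments of $h_I$. Multiplying the two bounds, we obtain
$$
|J|^{1/4}\|w_{I,k}\|_4\lesssim2^{k(n-m+1/2)}\alpha(J)=2^{-k(n+3/2)}\alpha(J).
$$
The function $w_{I,k}$ is supported on $J^*$. For fixed $k$, split the intervals $I$ into $2^k$ classes on each of which $I\mapsto I^{(k)}$ is injective. Apply Lemma~\ref{l2} to each class, with the columns relabelled by $J$. This yields
$$
\mathcal N(K_fh_I)^\nu\lesssim\sum_{k\ge0}2^k\,2^{-k\nu(n+3/2)}\|\alpha\|_p^\nu .
$$
The series converges because $\nu(n+1)\ge1$, and Lemma~\ref{l1} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p1}]
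Put $g=f-P_Q$. Let $X_I$ be the space of restrictions of polynomials in $\Pol_{m-1}$ to the even points of $I$, extended by zero. If $I$ has halves $I',I''\in\D$, put $W_I=(X_{I'}\oplus X_{I''})\ominus X_I$. If $|I|=N_0$, let $W_I$ be the orthogonal complement of $X_I$ among all functions on the even points of $I$. The space of functions on the even points of $Q$ is then $X_Q\oplus\bigoplus_IW_I$.

We have $\dim W_I\le N_0$, and by \eqref{poly} every unit vector $h\in W_I$ is a bounded multiple of an $m$-atom on $I$. In particular, $K_gh=K_fh$. A unit vector $h\in X_Q$ satisfies $|h|\lesssim|Q|^{-1/2}$, whence
$$
\|K_gh\|_2\lesssim\|g\|_4\bigl(\|Hh\|_4+\|h\|_4\bigr)\lesssim\alpha(Q)\lesssim\|\beta_n\|_p .
$$
Treat the odd points in the same way, and choose orthonormal bases in all these spaces. The columns $K_gh$ then split into at most $2N_0$ families covered by Lemma~\ref{l3}, and $2m$ further columns of norm $\lesssim\|\beta_n\|_p$.
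\end{proof}

\section{Lower estimate for finite commutators}\label{s4}
We turn to the opposite inequality.

\begin{Prop}\label{p2}
We have $\|\beta_n\|_p\lesssim\|K_f\|_{\Ss^p}$.
\end{Prop}

The proof needs two lemmas. The first recovers oscillations from $K_f$.

\begin{Lem}\label{l4}
Let $d\in\{0,m\}$ and $I\in\D$. There are a $d$-atom $h$ on $I$ and a function $e$ with $|e|\le|I|^{-1/2}\chi_{I^*}$ such that $\beta_d(I)\lesssim|(K_fh,e)|$.
\end{Lem}
\begin{proof}
Let $\tau$ be the maximum of $|(K_fh,e)|$ over all such pairs. Then $\|K_fh\|_{1,I^*}\le|I|^{-1/2}\tau$ for every $d$-atom $h$ on $I$. Let $E$ and $O$ be the sets of even and odd points of $I^*$. Let $q_0,\dots,q_{d+1}$ be the real orthonormal polynomials for the norm $\|\cdot\|_{2,E}$. By \eqref{poly} they are uniformly bounded on $I^*$. Put
$$
\kappa(x,y)=\sum_{j=0}^dq_j(x)q_j(y),\qquad \Pi_Ef(x)=\frac1{|E|}\sum_{y\in E}\kappa(x,y)f(y),
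$$
so that $\Pi_E$ is a projection onto $\Pol_d$. The Christoffel--Darboux formula \cite[Section~3.2]{Sze} states that
$$
(x-y)\kappa(x,y)=c\,\bigl(q_{d+1}(x)q_d(y)-q_d(x)q_{d+1}(y)\bigr),
$$
where $c=|E|^{-1}\sum_{y\in E}(y-y_0)q_d(y)q_{d+1}(y)$ for any $y_0$. Thus $|c|\le3|I|$. Since $\Pi_E1=1$, for $x\in O$ we get
\begin{align*}
f(x)-\Pi_Ef(x)&=\frac1{|E|}\sum_{y\in E}(x-y)\kappa(x,y)K_f(x,y)\\
&=\frac c{|E|}\Bigl(q_{d+1}\,K_f(q_d\chi_E)-q_d\,K_f(q_{d+1}\chi_E)\Bigr)(x).
\end{align*}
The functions $|I|^{-1/2}q_d\chi_E$ and $|I|^{-1/2}q_{d+1}\chi_E$ are bounded multiples of $d$-atoms. Hence $\|f-\Pi_Ef\|_{1,O}\lesssim\tau$. By symmetry, $\|f-\Pi_Of\|_{1,E}\lesssim\tau$. Finally, on $I^*$,
$$
|\Pi_Of-\Pi_Ef|=|\Pi_O(f-\Pi_Ef)|\lesssim\|f-\Pi_Ef\|_{1,O}\lesssim\tau .
$$
Together these three bounds give $\|f-\Pi_Ef\|_{1,I^*}\lesssim\tau$.
\end{proof}

The second lemma holds for arbitrary operators.

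\begin{Lem}\label{l5}
Let $K$ be an operator on $\ell^2(Q)$. Suppose that $\|h_I\|_2\le2$ and $|e_I|\le|I|^{-1/2}\chi_{I^*}$ for $I\in\D$. Then, with $s=\frac p{p+2}$,
$$
\sum_{I\in\D}|(Kh_I,e_I)|^p\lesssim\Bigl(\sum_{I\in\D}\|Kh_I\|_2^p\Bigr)^{1-s}\|K\|_{\Ss^p}^{ps}.
$$
\end{Lem}
\begin{proof}
Take a singular value decomposition $K=\sum_j\sigma_j(\cdot,u_j)v_j$ and put $B=\sum_j\sigma_j^s(\cdot,v_j)v_j$. By the Cauchy--Schwarz and H\"older inequalities,
$$
|(Kh,e)|\le\Bigl(\sum_j\sigma_j^{2-2s}|(h,u_j)|^2\Bigr)^{1/2}\|Be\|_2\le\|Kh\|_2^{1-s}\,\|h\|_2^s\,\|Be\|_2 .
$$
Put $\gamma(I)=\|Be_I\|_2$ and $r=p/s=p+2$. Another use of H\"older's inequality gives
$$
\sum_I|(Kh_I,e_I)|^p\lesssim\Bigl(\sum_I\|Kh_I\|_2^p\Bigr)^{1-s}\|\gamma\|_r^{rs}.
$$
Since $\|B\|_{\Ss^r}^r=\|K\|_{\Ss^p}^p$, it remains to show that $\|\gamma\|_r\lesssim\|B\|_{\Ss^r}$. Let $V=[\gamma(I)^{p/2}e_I]$ and $t=2r/p$, so that $\frac1r+\frac1t=\frac12$. By Lemma~\ref{l2},
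$$
\|\gamma\|_r^r=\|BV\|_{\Ss^2}^2\le\|B\|_{\Ss^r}^2\|V\|_{\Ss^t}^2\lesssim\|B\|_{\Ss^r}^2\|\gamma^{p/2}\|_t^2=\|B\|_{\Ss^r}^2\|\gamma\|_r^{r-2}.
$$
All sums are finite, so we can cancel the last factor.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p2}]
Put $X=\|\beta_n\|_p$ and $Y=\|K_f\|_{\Ss^p}$. Lemma~\ref{l4} with $d=0$ gives $\beta_0(Q)\lesssim Y$. With $d=m$ it gives pairs $h_I,e_I$ such that $\beta_m(I)\lesssim|(K_fh_I,e_I)|$. By Lemmas~\ref{l5} and~\ref{l3}, $\|\beta_m\|_p\lesssim X^{1-s}Y^s$. Lemma~\ref{l1} now shows that
$$
X\lesssim X^{1-s}Y^s+Y .
$$
As $X$ is finite, this forces $X\lesssim Y$.
\end{proof}

\section{Discrete Hilbert transform commutators. Proof of Theorem~\ref{t2}}
From now on $f$ is defined on all of $\Z$, and $K_f^Q$ denotes the section of $K_f$ on $\ell^2(Q)$.

\begin{proof}[Proof of Theorem~\ref{t2}]
We first check that $\|f\|_{\Bb_p(2\pi,\osc)}$ is equivalent to $\sup_Q\|\beta_n\|_p$. Each $I^*$ with $I\in\D$ lies in the triple of an interval from $\I_{2\pi}$ of comparable size; for $I=Q$ take $[0,2^N]$. Conversely, for $I\in\I_{2\pi}$ and large $Q$, the set $3I\cap\Z$ lies in $J^*$, where $J\in\D$ contains the left endpoint of $I$ and $|J|$ is $N_0$ times the length of $I$. Both correspondences have bounded multiplicity, and $\osc_n(f,E)\le\frac{|F|}{|E|}\osc_n(f,F)$ whenever $E\subset F$. This proves the equivalence. Proposition~\ref{p2} therefore gives
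$$
\|f\|_{\Bb_p(2\pi,\osc)}\lesssim\sup_Q\|K_f^Q\|_{\Ss^p}=\|K_f\|_{\Ss^p}.
$$

For the reverse inequality, let $Q$ increase to $\Z$. Then $\|P_Q\|_{1,Q}\le2\|f\|_{1,Q}=o(|Q|)$, so by \eqref{poly} the derivatives $P_Q'$ tend to zero uniformly on bounded sets. Hence $K_{f-P_Q}\to K_f$ entrywise. By Proposition~\ref{p1}, every finite section of $K_f$ has $\Ss^p$ quasi-norm $\lesssim\|f\|_{\Bb_p(2\pi,\osc)}$. The same bound follows for $K_f$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}
\begin{proof}[Proof of Theorem~\ref{t1}]
Both quasi-norms are invariant under a dilation of the line, so we may take $a=\pi/2$. Then $\Z_{4a}=\Z$. By \eqref{st}, the restriction $f$ of $e^{i\pi x}\phi_{st}$ to $\Z$ is
\begin{equation}\label{f}
f(x)=\frac1\pi\int_\R\phi(t)\sin(\pi t)\Bigl(\frac1{t-x}-\frac t{1+t^2}\Bigr)dt .
\end{equation}
Splitting the integral at $|t|=2|x|+2$ shows that $f(x)=O(\log(2+|x|))$. By the sampling theorem, each of the systems
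$$
\rho_y(t)=\frac{\sqrt2\,\sin(\pi t/2)}{\pi(t-y)}\quad(y\text{ even}),\qquad
\rho_x(t)=\frac{\sqrt2\,\cos(\pi t/2)}{\pi(t-x)}\quad(x\text{ odd})
$$
is an orthonormal basis of $\pw_{\pi/2}$. For odd $x$ and even $y$, formula \eqref{f} gives
\begin{equation}\label{matrix}
(T_\phi\rho_y,\rho_x)=\frac1{\pi^2}\int_\R\frac{\phi(t)\sin(\pi t)}{(t-x)(t-y)}\,dt=\frac1\pi\,\frac{f(x)-f(y)}{x-y}.
\end{equation}
So the two off-diagonal blocks of $K_f$, relative to the even and odd integers, are the matrix of $\pi T_\phi$ and its transpose. The diagonal blocks vanish. Hence $\|K_f\|_{\Ss^p}=2^{1/p}\pi\|T_\phi\|_{\Ss^p}$, and Theorem~\ref{t2} applies.
\end{proof}

We close by showing that the triples in \eqref{besov} cannot be replaced by the intervals themselves.

\begin{Prop}\label{p3}
For every $a>0$ there is $\phi\in L^\infty(\R)$ such that $T_\phi$ is not compact on $\pw_a$, although
$$
\sum_{I\in\I_{4a}}\osc_{[1/p]}(e^{2iax}\phi_{st},\,I\cap\Z_{4a})^p<\infty\qquad\text{for all }p>0 .
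$$
\end{Prop}
\begin{proof}
Again let $a=\pi/2$. Put
$$
u_k(t)=\frac{\sin^2\pi t}{\pi^2(t-k)^2},\qquad u=\sum_{k\ge1}u_k,\qquad\phi(t)=2u(t)\cos\pi t .
$$
Since $\sum_{k\in\Z}u_k=1$, the function $\phi$ is bounded. Each $u_k$ lies in $\pw_{2\pi}$, whose reproducing kernel at an integer $x$ is $\frac{\sin2\pi t}{\pi(t-x)}$. Integrating termwise, we get from \eqref{f} that $f(x)-f(y)=u(x)-u(y)$ for $x,y\in\Z$. Thus, up to an additive constant, $f$ is the indicator function of $\{1,2,\dots\}$. It is constant on every interval in $\I_{2\pi}$ except the intervals $[0,2^j]$, where its oscillation is at most $2^{-j}$. So the sum converges for every $p>0$.

On the other hand, take an even $M>0$. By \eqref{matrix}, the block of $T_\phi$ with odd $x\in(M,2M]$ and even $y\in[-2M,-M)$ has size $\frac M2\times\frac M2$, and all its entries are at least $\frac1{4\pi M}$. Its norm is therefore at least $\frac1{8\pi}$. These blocks move to infinity as $M\to\infty$, so $T_\phi$ is not compact.
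\end{proof}

\end{document}
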